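# A short proof of the equivalence between quasi-Poisson and Dirac moment maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bursztyn, Iglesias Ponte and Ševera showed that Hamiltonian spaces for a Manin pair, Hamiltonian quasi-Poisson spaces and, in the exact case, strong Dirac maps form isomorphic categories. We give a short proof from the definitions. One tensoriality lemma, applied to two overlapping Lagrangian subbundles, identifies the three differential axioms of a quasi-Poisson space with the three components of one alternating tensor. The bracket calculations reduce to a one-line identity on $TX\oplus T^*X$.

## 1. Known results and what is new

### Known results

For group-valued moment maps, the equivalence between quasi-Poisson and Dirac geometry is due to Alekseev, Kosmann-Schwarzbach and Meinrenken in the nondegenerate case [AKM, §10], and to Bursztyn and Crainic in general [BC1, Thm. 3.16]. Alekseev, Bursztyn and Meinrenken gave a simpler proof using Courant tensors [ABM, Thm. 5.22]. Their method was extended to $D/G$-valued moment maps in [BC2, §6]. It pulls back a Lagrangian splitting and uses the theory of the bivector field of such a splitting.

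The general theorem is due to Bursztyn, Iglesias Ponte and Ševera [BIS, Thm. 3.9]. They compare both sides with an intrinsic category [BIS, Prop. 3.5, Thm. 3.7]. The harder comparison is the quasi-Poisson one, Proposition 3.5. Its proof is omitted in [BIS], with a reference to the case of a Manin pair over a point [BCS, Thm. 4.1]. An interpretation through graded manifolds is outlined in [BIS, Rem. 2.12]. The recent account [MT, §2.1] still refers to [BIS, BCS].

The most direct written proof of the general quasi-Poisson comparison that I know is by Iglesias Ponte and Xu [IX, §4.2]. It expands three kinds of brackets using the explicit formula for the double $A\oplus A^*$. This gives five conditions, which are reduced to the three axioms using the Koszul bracket of 1-forms and its relation to the Schouten bracket. The brackets are computed on 1-forms that project to sections of $A^*$. Such forms need not exist (see §4), so this route also needs an extension argument.

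### What is new

The new contribution is the proof of Proposition 3, which computes the whole Courant tensor of a candidate Hamiltonian space at once. Compared with the proofs above:

- It needs no formula for the double, no Koszul bracket, no theory of bivector fields of splittings and no graded geometry.
- Each axiom appears exactly once, so there are no redundant conditions to eliminate.
- Necessity and sufficiency follow from the same identity, which holds whether or not the differential axioms do.
- It applies to all 1-forms, with no projectability or rank assumption.

The Courant tensor goes back to [C]. The device of evaluating it in a product of Lagrangian subbundles is due to Li-Bland and Meinrenken [LM, §3.1]. They start from a Courant morphism, and their result gives the necessity of one axiom, (P4) below. Here the device is applied to the last $p$ arguments for every $p$, with no integrability assumed. This gives all three axioms and the converse.

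The remaining steps are linear algebra and restriction to a graph. They are condensed from [BCS, BIS] and proved in full. We take for granted only the constructions needed to state the theorem.

## 2. The theorem

### Conventions

For a Courant algebroid with anchor $\rho$, put
$$\Upsilon(e_1,e_2,e_3)=\langle[\![e_1,e_2]\!],e_3\rangle .$$
Two of the Courant axioms read
$$\Upsilon(e_1,e_2,e_3)+\Upsilon(e_1,e_3,e_2)=\rho(e_1)\langle e_2,e_3\rangle,\tag{1}$$
$$\Upsilon(e_1,e_2,e_3)+\Upsilon(e_2,e_1,e_3)=\rho(e_3)\langle e_1,e_2\rangle.\tag{2}$$

For a closed 3-form $\phi$ on $M$, the Courant algebroid $\mathbb TM_\phi=TM\oplus T^*M$ has pairing $\alpha(v')+\alpha'(v)$ and bracket
$$[\![(v,\alpha),(v',\alpha')]\!]=\big([v,v'],\ \mathcal L_v\alpha'-i_{v'}d\alpha+i_{v'}i_v\phi\big).\tag{3}$$
We omit $\phi$ when it is zero. For a bivector field $\pi$ we write $\pi^\sharp\alpha=\pi(\alpha,\cdot)$ and $\{f,g\}=\pi(df,dg)$. The Schouten bracket is normalized by
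$$\tfrac12[\pi,\pi](df,dg,dh)=\{f,\{g,h\}\}+\text{cyclic}.$$

Fix a Manin pair $(E,A)$ over $S$. Thus $E\to S$ is a Courant algebroid, and $A\subset E$ is a Dirac structure: a Lagrangian subbundle whose sections are closed under the bracket.

Fix also an isotropic splitting $j:A^*\to E$. Identify $A^*$ with the Lagrangian complement $B=j(A^*)$, and put $\rho_B=\rho|_B$. The associated Lie quasi-bialgebroid [R] has $\chi\in\Gamma(\wedge^3A)$ and $d_*:\Gamma(A)\to\Gamma(\wedge^2A)$, given on sections of $B$ by
$$\begin{aligned}
\chi(b,b',b'')&=\Upsilon(b,b',b''),\\
(d_*a)(b,b')&=\rho(b)\langle a,b'\rangle-\rho(b')\langle a,b\rangle-\Upsilon(b,b',a).
\end{aligned}\tag{4}$$
Every Lie quasi-bialgebroid arises in this way from its double.

If $E$ is exact, an isotropic splitting $s:TS\to E$ of the anchor identifies $E$ with $\mathbb TS_\phi$. The identification is $e\mapsto(\rho e,s^*e)$, and $\phi(v,v',v'')=\Upsilon(sv,sv',sv'')$.

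### The three categories

In each category an object is a smooth map $J:X\to S$ with an additional structure. Put
$$V=\mathbb TX\times E,\qquad Q=\operatorname{graph}(J)\subset X\times S .$$
We identify $Q$ with $X$ and write elements of $V$ as $(u,\alpha,e)$. A section of $\mathbb TX$ and a section of $E$ together give a *product section* of $V$. By definition of the product, such sections are bracketed factor by factor. So on product sections, $\Upsilon$ is the sum of its values in the two factors.

**The intrinsic category $\mathcal M$.** The structure is a Lagrangian subbundle $K\subset V|_Q$ such that:

- **(I1)** the image of $K$ in $T^*X\oplus J^*(E/A)$ is the graph of a bundle map $T^*X\to J^*(E/A)$;
- **(I2)** $dJ(u)=\rho(e)$ for all $(u,\alpha,e)\in K$;
- **(I3)** the sections of $V$ that lie in $K$ along $Q$ are closed under the bracket.

This is a morphism of Manin pairs $(\mathbb TX,TX)\to(E,A)$. We use $\mathbb TX\times E$, as in the formulas of [BIS, §3]. The substitution $\alpha\mapsto-\alpha$ gives the version with $\mathbb TX\times\overline E$.

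**The quasi-Poisson category $\mathcal M_j$.** The structure is a bivector field $\pi$ on $X$ and a bundle map $r:J^*A\to TX$ such that, for all $a,a'\in\Gamma(A)$:

- **(P1)** $dJ\circ r=\rho|_A$ and $\pi^\sharp\circ J^*=r\circ\rho_B^*$;
- **(P2)** $[ra,ra']=r[\![a,a']\!]$;
- **(P3)** $\mathcal L_{ra}\pi=r(d_*a)$;
- **(P4)** $\tfrac12[\pi,\pi]=r(\chi)$.

Here $r$ is extended to exterior powers.

**The Dirac category $\mathcal M_s$**, for exact $E=\mathbb TS_\phi$. The structure is a Dirac structure $L\subset\mathbb TX_{J^*\phi}$ for which $J$ is a strong Dirac map:
$$J_*L_x=A_{J(x)},\qquad L_x\cap\ker dJ=0\qquad\text{for all }x\in X.\tag{D}$$
Here, for a smooth map $\psi$ defined on $X$, we write
$$\begin{aligned}
\psi_*L_x&=\{(d\psi\,u,\alpha'):(u,\psi^*\alpha')\in L_x\},\\
\psi_*K_x&=\{(d\psi\,u,\alpha',e):(u,\psi^*\alpha',e)\in K_x\}.
\end{aligned}$$

A **morphism** is a smooth map $\psi:X\to X'$ with $J'\psi=J$ that satisfies, for all $x$, the respective condition
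$$\psi_*K_x=K'_{\psi(x)},\qquad(\psi_*\pi_x,\ d\psi\circ r_x)=(\pi'_{\psi(x)},r'_{\psi(x)}),\qquad\psi_*L_x=L'_{\psi(x)}.$$

### Statement

View $r^*$ as a map $T^*X\to J^*B$, and define
$$\begin{aligned}
K(\pi,r)&=\{(ra+\pi^\sharp\alpha,\ \alpha,\ a-r^*\alpha):a\in J^*A,\ \alpha\in T^*X\},\\
K(L)&=\{(u,\ \alpha,\ (dJ\,u,\beta)):(u,\alpha+J^*\beta)\in L\}.
\end{aligned}$$

**Theorem** ([BIS, Prop. 3.5, Thms. 3.7 and 3.9]).

1. *For every Manin pair, $(\pi,r)\mapsto K(\pi,r)$ is an isomorphism of categories $\mathcal M_j\to\mathcal M$.*
2. *If $E$ is exact, $L\mapsto K(L)$ is an isomorphism of categories $\mathcal M_s\to\mathcal M$.*
3. *In the exact case, the resulting isomorphism $\mathcal M_j\cong\mathcal M_s$ is given, with $\bar\rho=j^*s$, by*
$$L=\{(ra+\pi^\sharp\alpha,\ J^*s^*a+\alpha-J^*\bar\rho^{\,*}r^*\alpha):a\in J^*A,\ \alpha\in T^*X\}.\tag{5}$$
*Conversely, $ra$ is the unique $u$ with $dJ(u)=\rho(a)$ and $(u,J^*s^*a)\in L$, and*
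$$\operatorname{graph}(\pi)=K(L)\circ B:=\{(u,\alpha):(u,\alpha,b)\in K(L)\text{ for some }b\in B\}.\tag{6}$$
*Moreover, $L$ is the graph of a 2-form if and only if $K(L)$ projects onto $TX$, if and only if $r(J^*A)+\pi^\sharp(T^*X)=TX$.*

## 3. Proof

### Step 1. Tensoriality

Let $W\to M$ be a Courant algebroid and $Z\subset M$ a closed submanifold. Let $D\subset W|_Z$ be a Lagrangian subbundle with $\rho(D)\subset TZ$. A *$D$-section* is a section of $W$ that lies in $D$ along $Z$.

**Lemma 1.** *Let $e_1,e_2,e_3$ be sections of $W$ with anchors tangent to $Z$, the last $p$ of which are $D$-sections. At each $z\in Z$, the number $\Upsilon(e_1,e_2,e_3)(z)$ is alternating in these $p$ arguments and depends on them only through their values at $z$.*

*Proof.* The pairing of two $D$-sections vanishes on $Z$, and so do its derivatives along $Z$. Hence (1) gives skew-symmetry in $e_2,e_3$ if $p\ge2$, and (2) gives skew-symmetry in $e_1,e_2$ if $p=3$. So each of the last $p$ arguments can be moved to the third place, where it is not differentiated. ∎

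For $p=3$ we obtain the Courant tensor $\Upsilon_D\in\Gamma(\wedge^3D^*)$. Since $D=D^\perp$, the $D$-sections are closed under the bracket if and only if $\Upsilon_D=0$.

### Step 2. Linear algebra

The bundles $T^*X\oplus J^*A$ and $TX\oplus J^*B$ are complementary Lagrangian subbundles of $V|_Q$. So the Lagrangian subbundles transverse to the second are the graphs of skew bundle maps from the first to the second. Such a map has the unique block form
$$(\alpha,a)\longmapsto(\pi^\sharp\alpha+ra,\ -r^*\alpha+\tau a),\qquad \pi,\tau\text{ skew}.\tag{7}$$
The graphs with $\tau=0$ are the bundles $K(\pi,r)$. In particular, $K(\pi,r)$ is Lagrangian and determines $(\pi,r)$.

**Lemma 2.** *For a Lagrangian subbundle $K\subset V|_Q$, the following are equivalent:*

- *(a) $K$ satisfies (I1);*
- *(b) the projection $K\cap\{\alpha=0\}\to J^*E$ is injective, with image $J^*A$;*
- *(c) $K=K(\pi,r)$ for some bivector field $\pi$ and bundle map $r$.*

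*Proof.* Clearly (c) implies (a) and (b).

Assume (a) or (b). In either case, $(u,0,e)\in K$ implies $e\in A$. Also, $(u,0,0)\in K$ implies $u=0$. Under (b) this is the injectivity. Under (a), $K$ projects onto $T^*X$, so isotropy gives $\alpha(u)=0$ for every $\alpha$.

These two facts give $K\cap(TX\oplus J^*B)=0$, so $K$ is the graph of a map (7). The first fact, applied to $(ra,0,a+\tau a)\in K$, gives $\tau=0$. ∎

For $K=K(\pi,r)$, condition (I2) says that $dJ\circ r=\rho|_A$ and $dJ\circ\pi^\sharp=-\rho_B\circ r^*$. Transposing the second equation shows that **(I2) is equivalent to (P1)**.

### Step 3. The quasi-Poisson axioms

Write $v$ for the section $(v,0)$ of $\mathbb TX$, and put $\tilde\alpha=(\pi^\sharp\alpha,\alpha)$. The form $\Upsilon$ has the following values in the two factors of $V$.

| $p$ | in $\mathbb TX$ | in $E$ |
|---|---|---|
| 0 | $\Upsilon(v,v',v'')=0$ | $\Upsilon(a,a',a'')=0$ |
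| 1 | $\Upsilon(v,v',\tilde\alpha)=\alpha([v,v'])$ | $\Upsilon(a,a',b)=\langle[\![a,a']\!],b\rangle$ |
| 2 | $\Upsilon(v,\tilde\alpha,\tilde\alpha')=(\mathcal L_v\pi)(\alpha,\alpha')$ | $\Upsilon(a,b,b')=-(d_*a)(b,b')$ |
| 3 | $\Upsilon(\tilde\alpha,\tilde\alpha',\tilde\alpha'')=\tfrac12[\pi,\pi](\alpha,\alpha',\alpha'')$ | $\Upsilon(b,b',b'')=\chi(b,b',b'')$ |

Only three entries are not immediate from the definitions. For the one in $E$, apply (1) and then (2) to (4):
$$(d_*a)(b,b')=\Upsilon(b,a,b')-\rho(b')\langle a,b\rangle=-\Upsilon(a,b,b').$$
For the two in $\mathbb TX$, Lemma 1 with $D=\operatorname{graph}(\pi)$ lets us assume that the 1-forms are exact. For a closed 1-form $\theta$, formula (3) gives
$$\Upsilon\big((v,\theta),\widetilde{dg},\widetilde{dh}\big)=[v,\pi^\sharp dg]\,h+\{h,vg\}=v\{g,h\}-\{g,vh\}-\{vg,h\}.$$
For $\theta=0$ this is $(\mathcal L_v\pi)(dg,dh)$, as in row 2. For $(v,\theta)=\widetilde{df}$ it is $\{f,\{g,h\}\}+\text{cyclic}$, as in row 3.

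The bundle $K(\pi,r)$ is spanned by the sections
$$k_a=(ra,0,a),\qquad k_\alpha=(\pi^\sharp\alpha,\alpha,-r^*\alpha),\qquad a\in\Gamma(A),\ \alpha\in\Omega^1(X).$$
We now show that its Courant tensor is obtained by adding the two columns of the table.

**Proposition 3.** *Let $(\pi,r)$ satisfy (P1), and let $K=K(\pi,r)$. Then*
$$\begin{aligned}
\Upsilon_K(k_a,k_{a'},k_{a''})&=0,\\
\Upsilon_K(k_a,k_{a'},k_\alpha)&=\alpha\big([ra,ra']-r[\![a,a']\!]\big),\\
\Upsilon_K(k_a,k_\alpha,k_{\alpha'})&=\big(\mathcal L_{ra}\pi-r(d_*a)\big)(\alpha,\alpha'),\\
\Upsilon_K(k_\alpha,k_{\alpha'},k_{\alpha''})&=\big(\tfrac12[\pi,\pi]-r(\chi)\big)(\alpha,\alpha',\alpha'').
\end{aligned}$$

*Proof.* By (P1) and Lemma 1, $\Upsilon_K$ is defined and can be computed with any extensions of its arguments to $X\times S$. Consider the Lagrangian subbundle
$$N=\operatorname{graph}(\pi)\times B\subset V,$$
which is defined over all of $X\times S$. Each $k_\alpha$ is a section of $N|_Q$, and we extend it to a section of $N$. We extend each $k_a$ as the product section $(ra,0,a)$.

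Fix $z=(x,J(x))$. In each of the four expressions, the arguments of type $k_\alpha$ come last. By Lemma 1, now with $D=N$ and $Z=X\times S$, we may replace them by any sections of $N$ with the same values at $z$. Replace $k_\alpha$ by the product section $(\tilde\alpha,b)$, where $b\in\Gamma(B)$ has value $-r_x^*\alpha_x$ at $J(x)$.

All three arguments are now product sections. So the value at $z$ is the sum of the two entries in the corresponding row of the table, with $v=ra$ and $b=-r^*\alpha$, and likewise for the primed arguments. These sums are the four formulas. ∎

Since $\Upsilon_K$ is alternating, these values determine it. Hence, given (P1), **(I3) is equivalent to (P2)–(P4)**. Together with Step 2, this proves part 1 on objects.

### Step 4. Strong Dirac maps

Let $E=\mathbb TS_\phi$. Then $V=\mathbb T(X\times S)_{\mathrm{pr}_S^*\phi}$, because the brackets agree on product sections. Let $C\subset V|_Q$ be the subbundle of elements whose vector part is tangent to $Q$. Restricting covectors to $Q\cong X$ defines a surjective bundle map
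$$q:C\to\mathbb TX,\qquad q\big(u,\alpha,(dJ\,u,\beta)\big)=(u,\alpha+J^*\beta).$$
It preserves pairings, and its kernel is the conormal bundle of $Q$, which equals $C^\perp$.

Condition (I2) says that $K\subset C$. For Lagrangian $K$ this implies $C^\perp\subset K$. Hence $L\mapsto q^{-1}(L)=K(L)$ is a bijection from the Lagrangian subbundles of $\mathbb TX$ to those of $V|_Q$ that satisfy (I2).

Restriction to $Q$ commutes with $d$. It also commutes with Lie brackets, Lie derivatives and contractions along vector fields tangent to $Q$. By (3), $q$ therefore carries the bracket of $V$ to that of $\mathbb TX_{J^*\phi}$. Thus $\Upsilon_{K(L)}=q^*\Upsilon_L$, and **(I3) holds if and only if $L$ is a Dirac structure**.

Finally,
$$K(L)\cap\{\alpha=0\}=\{(u,0,(dJ\,u,\beta)):(u,J^*\beta)\in L\}.$$
The projection of this space to $J^*E$ has image $J_*L$ and kernel $L\cap\ker dJ$. By Lemma 2, **(I1) is equivalent to (D)**. This proves part 2 on objects.

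### Step 5. Morphisms and formulas

Let $J'\psi=J$. Substituting into the definitions gives, at each point,
$$\psi_*K(\pi,r)=K(\psi_*\pi,\ d\psi\circ r),\qquad \psi_*K(L)=K(\psi_*L).$$
The first identity uses $r^*\psi^*=(d\psi\circ r)^*$. The second uses $dJ=dJ'\circ d\psi$ and $\psi^*\alpha'+J^*\beta=\psi^*(\alpha'+J'^*\beta)$. At each point, $K(\pi,r)$ determines $(\pi,r)$ and $K(L)$ determines $L$. So the notions of morphism agree, which completes parts 1 and 2.

For part 3, let $K=K(\pi,r)=K(L)$. Applying $q$ to $K(\pi,r)$ gives (5), since $s^*j=\bar\rho^{\,*}$. The vector $ra$ is the unique $u$ with $(u,0,a)\in K$, which is the stated description of $r$. The elements of $K(\pi,r)$ whose $E$-component lies in $B$ are those with $a=0$, which gives (6).

Both $K$ and $L$ have image $r(J^*A)+\pi^\sharp(T^*X)$ in $TX$. A Lagrangian subbundle of $\mathbb TX$ projects onto $TX$ exactly when it is the graph of a 2-form. This gives the last assertion. ∎

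## 4. Why the second Lagrangian subbundle helps

The obstacle to a direct calculation is that $r^*\alpha$ is a section of $J^*B$ and usually does not come from a section of $B$. So $K$ need not be spanned by restrictions of product sections.

For example, let $S$ be a point, and let $A$ be the Lie algebra spanned by $\partial_x$ and $x\partial_x$ on $X=\mathbb R$. Take $E=A\ltimes A^*$ and $\pi=0$. This is a Hamiltonian space. The section $r^*(h\,dx)=(h,xh)$ is constant on an interval only if $h=0$ there. Thus no nonzero 1-form is projectable, even locally.

The proof of Proposition 3 avoids this obstacle. The product section that replaces $k_\alpha$ lies in $N$ everywhere, and it only needs to lie in $K$ at the one point where the tensor is evaluated.

## References

- **[ABM]** A. Alekseev, H. Bursztyn, E. Meinrenken, *Pure spinors on Lie groups*, Astérisque 327 (2009); arXiv:0709.1452.
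- **[AKM]** A. Alekseev, Y. Kosmann-Schwarzbach, E. Meinrenken, *Quasi-Poisson manifolds*, Canad. J. Math. 54 (2002), 3–29.
- **[BC1]** H. Bursztyn, M. Crainic, *Dirac structures, momentum maps and quasi-Poisson manifolds*, Progr. Math. 232 (2005), 1–40; arXiv:math/0310445.
- **[BC2]** H. Bursztyn, M. Crainic, *Dirac geometry, quasi-Poisson actions and $D/G$-valued moment maps*, J. Differential Geom. 82 (2009); arXiv:0710.0639.
- **[BCS]** H. Bursztyn, M. Crainic, P. Ševera, *Quasi-Poisson structures as Dirac structures*, Travaux Mathématiques 16 (2005), 41–52.
- **[BIS]** H. Bursztyn, D. Iglesias Ponte, P. Ševera, *Courant morphisms and moment maps*, Math. Res. Lett. 16 (2009); arXiv:0801.1663.
- **[C]** T. Courant, *Dirac manifolds*, Trans. Amer. Math. Soc. 319 (1990), 631–661.
- **[IX]** D. Iglesias Ponte, P. Xu, *Hamiltonian spaces for Manin pairs over manifolds*, arXiv:0809.4070.
- **[LM]** D. Li-Bland, E. Meinrenken, *Courant algebroids and Poisson geometry*, Int. Math. Res. Not. (2009); arXiv:0811.4554.
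- **[MT]** E. Meinrenken, S. Tawfik, *Manin pairs and moment maps revisited*, arXiv:2404.17518.
- **[R]** D. Roytenberg, *Quasi-Lie bialgebroids and twisted Poisson manifolds*, Lett. Math. Phys. 61 (2002), 123–137.
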